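\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mun}{\hat{\mu}_{\mathrm{UN}}}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\title{Optimal normalization for IPW estimation without overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inverse probability weighted (IPW) estimators are unstable when some sampling probabilities are small. Trimming restores stability, but needs a threshold that depends on the unknown tail of the weights and on the desired confidence level. We show that normalization alone solves this problem, and does so optimally. Apply the affine normalization of Trotter and Tukey to each weight separately, and increase its parameter until the weights sum to at most the population size. These are empirical likelihood weights. We prove that, for every population and all sampling probabilities, their Laplace transform is at most twice that of the Horvitz--Thompson weights. For responses in $[0,1]$ this gives $\P(|\hat\mu-\mu|\ge t)\le 4\exp(-nt^2/2V)$ for all $n$ and $t$, where $V$ is the mean inverse probability, and it gives exponential concentration even when $V=\infty$. We then prove that the error exponent is exactly optimal. Under weak overlap, no consistent estimator that uses the probabilities only of the sampled units has a better exponent, at any distribution, for any continuous functional, or at any error size. The competitors include Horvitz--Thompson, H\'ajek, trimmed and augmented IPW estimators. A matching bound holds for moderate deviations, while at the central limit scale the estimator has the variance of adaptive normalization. We extend the guarantees to estimated propensities, dependent and adaptive designs, and policy learning.
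\end{abstract}

\section{Introduction}

Suppose that a population has responses $Y_1,\dots,Y_n$, that $Y_k$ is revealed only when an indicator $I_k\sim\text{Ber}(p_k)$ equals one, and that we want the mean response $\mu$. Write $w_k=I_k/p_k$ for the inverse probability weights, and set
\[
\hat S=\sum_{k=1}^n w_kY_k,\qquad \hat n=\sum_{k=1}^n w_k .
\]
The Horvitz--Thompson estimator is $\hat S/n$ and the H\'ajek estimator is $\hat S/\hat n$ \cite{ht,hajek}. Trotter and Tukey \cite{tt} suggested the denominator $(1-\lambda)n+\lambda\hat n$. Khan and Ugander \cite{ku} showed how to learn $\lambda$ from the data. When the $p_k$ are bounded away from zero, their adaptively normalized estimator has the smallest asymptotic variance in this family.

Two questions remain. Normalization matters most when some $p_k$ are tiny, and then an asymptotic variance says little and may be infinite. What can normalization guarantee in that case, in finite samples? And is any normalization best among all estimators, rather than within one family?

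We answer both questions by moving the Trotter--Tukey denominator inside the sum. That is, we use the weights
\begin{equation}\label{eq:a}
a_k(\lambda)=\frac{w_k}{(1-\lambda)+\lambda w_k}=\frac{I_k}{p_k+\lambda(1-p_k)},
\end{equation}
at the smallest $\lambda\ge0$ for which they sum to at most $n$. We call this \emph{unitwise normalization}. The weights are not new, since they arise from empirical likelihood. Our contribution is the following theory.

First, we prove a comparison inequality that needs no condition on the probabilities (Theorem~\ref{thm:laplace}). For responses in $[0,1]$ it implies that the resulting estimator $\mun$ satisfies
\begin{equation}\label{eq:main}
\P(|\mun-\mu|\ge t)\le 4\exp\Big(-\frac{nt^2}{2V}\Big)\quad\text{for all $n$ and $t$},\qquad V=\E[1/p_k],
\end{equation}
although the estimator is given neither $V$ nor $t$.

Second, the exponent supplied by the comparison inequality is exactly the best possible. Under weak overlap, this one estimator attains Bahadur's bound at every distribution, for every continuous functional and every error size (Theorem~\ref{thm:ld}). It is also optimal for moderate deviations, and the constant $2$ in \eqref{eq:main} cannot be reduced (Theorem~\ref{thm:md}). The competing estimators may use $n$ and the covariates of all units. Like all the estimators above, they use $p_k$ only for sampled units. We show that without this restriction a uniformly best estimator need not exist.

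Third, these tails cost nothing in asymptotic variance (Theorem~\ref{thm:clt}). In Section~\ref{sec:apps} we carry the guarantees to augmented IPW (AIPW), to policy learning, and to dependent designs and bandit data, two directions left open in \cite{ku}.

\paragraph{Motivation for unitwise normalization.}
Let $p_k$ be uniform on $(0,1)$ and let $Y_k$ be an independent fair coin. With probability of order $n^{-2}$, the sample contains a unit with response $1$ and weight about $An$, and a unit with response $0$ and weight about $2An$, where $A$ is a large constant. The Horvitz--Thompson, H\'ajek and adaptively normalized estimates are then about $A$, $1/3$ and $2A/5$. So each misses $\mu=1/2$ by more than $0.1$ with probability at least $c/n^2$ for large $n$. For $\mun$ this probability is at most $4e^{-n/800}$, although $V=\infty$. Appendix~\ref{app:example} gives the calculation.

The reason is an asymmetry. A sum of independent nonnegative terms can be far too large, but it is rarely far too small. So the Horvitz--Thompson estimates of $\E Y$ and of $\E(1-Y)$ each have one good tail, the lower one. If the weights sum to $n$, overestimating the first mean is the same as underestimating the second. We would therefore get two good tails if we could force the weights to sum to $n$ without harming lower tails. H\'ajek's rescaling fails at this, because one huge weight shrinks all the others. The weights \eqref{eq:a} take the excess mainly from the units that caused it.

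\subsection{Related work}

When $\hat n>n$, our weights are those of empirical likelihood under the constraint $\E w_k=1$ \cite{owen}. Versions appear in importance sampling \cite{hesterberg}, off-policy evaluation \cite{klm} and missing data \cite{liufan}. The last two papers are closest to ours. Karampatziakis, Langford and Mineiro \cite{klm} prove a finite-sample bias bound for bounded weights, and Liu and Fan \cite{liufan} prove asymptotic normality and efficiency. Recent extensions of adaptive normalization \cite{jeunen,zhao} concern variance and control variates.

Another line of work obtains concentration by shrinking weights. It includes truncation and trimming \cite{ionides,mawang,orenstein}, implicit exploration \cite{neu,gnp} and logarithmic smoothing \cite{sakhi}. Metelli, Russo and Restelli \cite{metelli} use exactly the transformation \eqref{eq:a}. The sub-Gaussian guarantees in this literature use a tuning parameter that depends on the confidence level, and usually on a moment of the weights. Ryu et al.\ \cite{ryu} give confidence bounds that adapt to the variance at the price of a $\log n$ term. Dependence on the confidence level is unavoidable for general distributions of finite variance \cite{dllo}; we escape it because the mean of the weights is known. The light lower tail of nonnegative sums is classical \cite{maurer}, and its value for IPW is stressed in \cite{gnp}. The multiplier $2\lambda$ in Lemma~\ref{lem:unit} is borrowed from Neu \cite{neu}, whose exponential inequality is essentially the case $b=0$.

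Our lower bounds rest on Bahadur's change of measure \cite{bahadur}. Kester and Kallenberg \cite{kk} showed that his bound is attained in convex exponential families, while curved families generally have no optimal estimator. Large deviations of unnormalized importance sampling are studied in \cite{hult}, and estimators designed for a prescribed error margin in \cite{vpz}. We know of no earlier result on exactly optimal exponents for IPW.

\section{Problem formulation and notation}\label{sec:setup}

Unit $k$ has a covariate $X_k$ in a standard Borel space, a probability $p_k\in(0,1]$, and a response $Y_k$ in a compact metric space $\Y$. Given these, the $I_k\sim\text{Ber}(p_k)$ are independent. We observe $(X_k,I_k)$ for every unit, and $(p_k,Y_k)$ when $I_k=1$. This is the information in a survey file that lists the weights of the respondents. The covariates may be absent. They matter only for competing estimators and in Section~\ref{sec:apps}.

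When we discuss means, we take $\{0,1\}\subseteq\Y\subseteq[0,1]$. In the \emph{fixed population} model the triples $(X_k,p_k,Y_k)$ are arbitrary constants, and we write
\[
\mu_n=\frac1n\sum_k Y_k,\qquad V_n=\frac1n\sum_k\frac1{p_k}.
\]
In the \emph{super-population} model they are i.i.d.\ from a law $\D$. There we write $G$ for the law of $Y$, and set $\mu=\E Y$ and $V=\E[1/p]\in[1,\infty]$. For $f\ge0$ define
\begin{equation}\label{eq:J}
\Lambda(f)=\log\E e^{-wf(Y)},\qquad J(s)=\sup_{\theta\ge0}\big\{-\theta s-\log\E e^{-\theta wY}\big\}.
\end{equation}
Thus $J$ is the Chernoff exponent for the lower tail of the Horvitz--Thompson estimator. It is positive for every $s<\mu$, since the expression in braces has derivative $\mu-s$ at $\theta=0$.

The space $\mathcal P(\Y)$ of probability measures carries the weak topology, and $C_+$ denotes the nonnegative continuous functions on $\Y$. An estimator of $\psi(G)$ is \emph{consistent} if it converges to $\psi(G)$ in probability under every $\D$.

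Our upper bounds need no overlap assumption. The lower bounds use the following condition.

\begin{assumption}[Weak overlap]\label{ass:weak}
For every nonempty open $U\subseteq\Y$, almost surely
\[
\limsup_{j\to\infty}\frac1j\log\P(p\le 1/j,\ Y\in U\mid X)=0 .
\]
\end{assumption}

In words, $1/p$ has tails heavier than exponential, whatever the response and the recorded covariates. Polynomial tails of any order qualify, as do lognormal tails.

\section{Unitwise normalization}

In this section we define the estimator, bound its tails, and show that the bounds cannot be improved. We prove the upper bounds here and defer the other proofs to Appendix~\ref{app:proofs}.

\subsection{Choosing $\lambda$ from the data}

As $\lambda$ goes from $0$ to $1$, the weight $a_k(\lambda)$ decreases from $w_k$ to $I_k$. Hence
\[
\hat\lambda=\min\Big\{\lambda\in[0,1]:\sum_k a_k(\lambda)\le n\Big\}
\]
exists, and can be found by bisection. Let $\hat G$ be any probability measure, chosen measurably from the data, such that
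\begin{equation}\label{eq:Ghat}
\hat G\ge\frac1n\sum_k a_k(\hat\lambda)\,\delta_{Y_k},
\end{equation}
and let $\mun$ be its mean.

If $\hat n\ge n$, then \eqref{eq:Ghat} is an equality. If $\hat n<n$, then $\hat\lambda=0$ and a mass $1-\hat n/n$ is left over. Our tail bounds hold wherever this mass is placed, so they cover the empirical likelihood estimators above, which place it in particular ways. Our \emph{default rule} shares it among the sampled units in proportion to $w_k(w_k-1)$, and puts it at a fixed point if all these numbers vanish. The default weights do not depend on the responses, and $\mun$ always lies in $[0,1]$.

\subsection{Finite-sample properties}

Shrinking the weights can only worsen the lower tail of a nonnegative weighted sum. Our first result says that, in terms of Laplace transforms, shrinking to $\hat\lambda$ costs at most a factor of two.

\begin{theorem}\label{thm:laplace}
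For every $n$, all $p_1,\dots,p_n\in(0,1]$ and all $b_1,\dots,b_n\ge0$,
\[
\E\exp\Big(-\sum_k b_k\,a_k(\hat\lambda)\Big)\le 2\,\E\exp\Big(-\sum_k b_k\,w_k\Big).
\]
\end{theorem}

The difficulty is that $\hat\lambda$ couples all the units. We remove the coupling with a differential inequality for a single unit.

\begin{lemma}\label{lem:unit}
Let $I\sim\mathrm{Ber}(p)$, $a(\lambda)=I/(p+\lambda(1-p))$, $b\ge0$, and
\[
F(\lambda)=\exp\{-b\,a(\lambda)+2\lambda(a(\lambda)-1)\},\qquad m(\lambda)=\E F(\lambda).
\]
Then $0\le\E[-b\,a'(\lambda)F(\lambda)]\le-m'(\lambda)$ for $\lambda\in[0,1]$. In particular, $\E e^{2\lambda(a(\lambda)-1)}\le1$.
\end{lemma}

\begin{proof}
Put $q=p+\lambda(1-p)$ and $z=(b-2\lambda)/q$, so that $m=e^{-2\lambda}(1-p+pe^{-z})$. Since $z'=-(2+z(1-p))/q$ and $1-q=(1-p)(1-\lambda)$,
\[
e^{2\lambda}m'=(1-p)\Big\{-2+\frac pq\,e^{-z}\big(2-2\lambda+z\big)\Big\}.
\]
The quantity $g=\E[-ba'F]$ is nonnegative, and $b/q=z+2\lambda/q$ gives
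\[
e^{2\lambda}g=(1-p)\,\frac pq\,e^{-z}\Big(z+\frac{2\lambda}q\Big).
\]
Let $r=\lambda/q-\lambda$. Adding the two displays and using $1+z+r\le e^{z+r}$,
\[
e^{2\lambda}(m'+g)=2(1-p)\Big\{\frac pq\,e^{-z}(1+z+r)-1\Big\}\le2(1-p)\Big\{\frac pq\,e^{r}-1\Big\}.
\]
Finally, $r=(1-\lambda)(1-p/q)\le1-p/q$ and $xe^{1-x}\le1$, so $m'+g\le0$. The last claim is $m(\lambda)\le m(0)$ with $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
The function $\phi(\lambda)=\exp(-\sum_kb_ka_k(\lambda))$ is nondecreasing. If $\lambda<\hat\lambda$, then $\sum_ka_k(\lambda)>n$. Therefore
\[
\phi(\hat\lambda)=\phi(0)+\int_0^1\phi'(\lambda)\one\{\lambda<\hat\lambda\}\,d\lambda
\le\phi(0)+\int_0^1\phi'(\lambda)\,e^{2\lambda\sum_k(a_k(\lambda)-1)}\,d\lambda .
\]
With $F_k$ and $m_k$ as in Lemma~\ref{lem:unit}, the last integrand is $\sum_k(-b_ka_k'F_k)\prod_{j\ne k}F_j$. By independence and the lemma, its expectation is at most
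\[
\sum_k(-m_k')\prod_{j\ne k}m_j=-M',\qquad\text{where } M=\prod_km_k .
\]
Hence $\E\phi(\hat\lambda)\le\E\phi(0)+M(0)-M(1)$. Since $M(0)=\E\phi(0)$ and $M(1)\ge0$, the result follows.
\end{proof}

Applying the theorem to both $Y$ and $1-Y$ gives two good tails.

\begin{theorem}\label{thm:tails}
For every $\D$, $n$ and $s$,
\begin{equation}\label{eq:chernoff}
\P(\mun\le s)\le2e^{-nJ(s)},
\end{equation}
and the same bound holds for $1-\mun$ with $1-Y$ in place of $Y$. Moreover, for every $\gamma\in(0,1]$ and $t>0$,
\begin{equation}\label{eq:gamma}
\P(|\mun-\mu|\ge t)\le4\exp\Big(-\frac{\gamma}{1+\gamma}\cdot\frac{n\,t^{1+1/\gamma}}{(\E p^{-\gamma})^{1/\gamma}}\Big).
\end{equation}
The case $\gamma=1$ is \eqref{eq:main}. In a fixed population, \eqref{eq:gamma} holds with $\mu_n$ and $n^{-1}\sum_kp_k^{-\gamma}$ in place of $\mu$ and $\E p^{-\gamma}$.
\end{theorem}

\begin{proof}
Condition on the population and take $b_k=f(Y_k)$ in Theorem~\ref{thm:laplace}. By \eqref{eq:Ghat},
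\begin{equation}\label{eq:functional}
\E\exp\Big(-n\int f\,d\hat G\Big)\le2e^{n\Lambda(f)}\qquad\text{for all }f\ge0 .
\end{equation}
Markov's inequality with $f(y)=\theta y$ gives \eqref{eq:chernoff}, and $f(y)=\theta(1-y)$ gives the other tail. For $x\ge0$ we have $e^{-x}\le1-x+x^{1+\gamma}/(1+\gamma)$, by integrating $1-e^{-x}\le x^\gamma$. Thus, in either model,
\[
\log\E e^{-\theta w_kY_k}\le-\theta\,\E Y_k+\frac{\theta^{1+\gamma}}{1+\gamma}\,\E p_k^{-\gamma}.
\]
Summing over $k$ and optimizing $\theta$ gives each half of \eqref{eq:gamma}.
\end{proof}

Since $J(s)>0$ for $s<\mu$, the error probabilities decay exponentially under \emph{every} $\D$, however much mass $p$ has near zero. The same estimator satisfies \eqref{eq:gamma} for all $\gamma$ at once.

\subsection{Optimality}

\paragraph{Large deviations.}
We state optimality for the whole response distribution. Define the rate function
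\[
R(H)=\sup_{f\in C_+}\Big\{-\int f\,dH-\Lambda(f)\Big\},\qquad H\in\mathcal P(\Y).
\]
When $p\equiv1$, this is the relative entropy of $H$ with respect to $G$, as in Sanov's theorem.

\begin{theorem}\label{thm:ld}
Let $\psi$ be a continuous map from $\mathcal P(\Y)$ to a metric space.
\begin{enumerate}[(i)]
\item The estimator $\psi(\hat G)$ is consistent. For every $\D$ and every closed set $C$,
\[
\limsup_{n\to\infty}\frac1n\log\P(\psi(\hat G)\in C)\le-\inf\{R(H):\psi(H)\in C\}.
\]
\item Let $T_n$ be any consistent estimator of $\psi(G)$. For every $\D$ satisfying Assumption~\ref{ass:weak} and every open set $O$,
\[
\liminf_{n\to\infty}\frac1n\log\P(T_n\in O)\ge-\inf\{R(H):\psi(H)\in O\}.
\]
\item In particular, under Assumption~\ref{ass:weak}, every consistent estimator $T_n$ of $\mu$ satisfies
\[
\liminf_{n\to\infty}\frac1n\log\P(T_n<s)\ \ge\ -J(s)\ =\ \lim_{n\to\infty}\frac1n\log\P(\mun<s)
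\]
for $0<s<\mu$, and symmetrically for the upper tail.
\end{enumerate}
\end{theorem}

This is a pointwise statement, with no worst case over $\D$. A competitor may be designed for one particular $\D$, $\psi$ and error size, and it still cannot have a better exponent there.

The idea behind the lower bound is as follows. The cheapest way for the Horvitz--Thompson estimate to fall short is for the sample to miss some units with large responses. The weights then sum to less than $n$, which might warn the analyst. But a few sampled units with huge weights and small responses can make up the deficit, at negligible cost in the exponent. The sample then looks typical of a population with a smaller mean, and any consistent estimator must report that mean.

If $\D$ has strong overlap, a better exponent at $\D$ may be possible, but the gain is unstable. Let $\D_\epsilon$ be obtained from $\D$ by replacing $(p,Y)$, with probability $\epsilon$, by a uniform $p$ and an independent response of full support. Then $\D_\epsilon$ satisfies Assumption~\ref{ass:weak}. Its rate function is at most $R-\log(1-\epsilon)$, because $\Lambda(f)$ drops by at most $-\log(1-\epsilon)$.

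\paragraph{Moderate deviations.}
The same mechanism operates as soon as the error is of larger order than $\sqrt{\log n}$ standard errors.

\begin{theorem}\label{thm:md}
Let $T_n$ be any estimator for which there is a constant $A$ with $\E(T_n-\mu)^2\le AV/n$ for all $n$ and all laws. Let $\D$ have $V<\infty$ and $\sigma^2=\var(wY)>0$. Suppose that for each $\epsilon>0$ there is a $\kappa$ such that, almost surely,
\[
\P(s<p\le2s,\ Y<\epsilon\mid X)\ge s^\kappa\qquad\text{for all }0<s\le1/\kappa .
\]
If $t_n\downarrow0$ and $nt_n^2/\log n\to\infty$, then
\[
\liminf_{n\to\infty}\frac{\log\P(T_n\le\mu-t_n)}{nt_n^2}\ \ge\ -\frac1{2\sigma^2}\ =\ \lim_{n\to\infty}\frac{\log\P(\mun\le\mu-t_n)}{nt_n^2}.
\]
Consequently, if an estimator satisfies $\P(|T_n-\mu|\ge t)\le C\exp(-cnt^2/V)$ for all $\D$, $n$ and $t$, then $c\le1/2$.
\end{theorem}

\paragraph{What the estimator needs to know.}
The H\'ajek estimator does not use $n$. No consistent estimator with this property has exponential tails.

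\begin{proposition}\label{prop:n}
Let $T$ be a consistent estimator of $\mu$ that is a function only of the list of sampled pairs $(p_k,Y_k)$. If there are no covariates and Assumption~\ref{ass:weak} holds, then $n^{-1}\log\P(T<s)\to0$ for every $0<s<\mu$.
\end{proposition}

On the other hand, if the probabilities of the unsampled units are known, there may be no uniformly best estimator. Take $p\equiv1/2$ and binary responses, and consider the event of landing on the wrong side of $1/2$. Fix $\mu_0$. Report $\mu_0$ if the sampled fraction differs from $1/2$ by more than $n^{-1/4}$, and report the sample mean otherwise. This estimator is consistent in that model. Its exponent at $\mu_0$ is $-\frac14\log(4\mu_0(1-\mu_0))$, which exceeds $\log2$ when $\mu_0$ is near $0$ or near $1$. But the empty sample always has probability $2^{-n}$, so no estimator exceeds $\log 2$ at both ends.

\subsection{Connections to adaptive normalization and control variates}

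Let $o_k=(1-p_k)/p_k$. Since $w_k-a_k(\lambda)=\lambda o_ka_k(\lambda)$, the default rule gives
\begin{equation}\label{eq:cv}
\mun=\frac{\hat S}n+\hat\beta(\hat\lambda)\Big(1-\frac{\hat n}n\Big),\qquad
\hat\beta(\lambda)=\frac{\sum_ka_k(\lambda)\,o_kY_k}{\sum_ka_k(\lambda)\,o_k},
\end{equation}
whenever the denominator is positive. The adaptively normalized estimator of \cite{ku} is the same control variate formula with slope $\hat\beta(0)$. So the two estimators agree when $\hat n\le n$. When $\hat n>n$, ours estimates the slope with the normalized weights themselves. Khan and Ugander considered normalizing the moments in their slope, and set the idea aside because it calls for moments of ever higher order. Formula \eqref{eq:cv} closes that regress with a fixed point.

\begin{theorem}\label{thm:clt}
Suppose that $1<V<\infty$, and use the default rule. Then $\sqrt n(\mun-\mu)$ converges in distribution to a centered normal law with variance
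\[
\var(Y)+\min_{c\in\mathbb R}\E\Big[\frac{1-p}p\,(Y-c)^2\Big].
\]
\end{theorem}

The choices $c=0$ and $c=\mu$ give the Horvitz--Thompson and H\'ajek variances. This limit is familiar from empirical likelihood \cite{owen,liufan}, and we include the short proof for completeness. The formulas in the 2021 version of \cite{ku} lack the term $\var(Y)$, and so describe the error relative to $\mu_n$. The comparison between estimators is unaffected.

\section{Applications}\label{sec:apps}

\subsection{AIPW estimation and other weights}

Let $\hat m$ be a regression fit on independent data, and condition on it and on the population. Add $n^{-1}\sum_k\hat m(X_k)$ to the unitwise normalized mean of the residuals $Y_k-\hat m(X_k)$, using the default rule with fixed point $0$. If all residuals lie in $[-r,r]$, Theorem~\ref{thm:tails} shows that this estimator misses $\mu_n$ by $t$ or more with probability at most $4\exp(-nt^2/8r^2V_n)$. The value of $r$ need not be known.

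The guarantee also degrades gradually when the probabilities are wrong. In a fixed population, suppose that the true law of $(I_1,\dots,I_n)$ is arbitrary, with relative entropy $K$ from the assumed law $\bigotimes_k\text{Ber}(p_k)$. Under the assumed law, the proof of Theorem~\ref{thm:tails} gives $\E e^{\theta n|\mun-\mu_n|}\le4e^{n\theta^2V_n/2}$. The Donsker--Varadhan inequality, optimized over $\theta$, then gives under the true law
\[
\E|\mun-\mu_n|\le\sqrt{2V_n(K+\log4)/n}.
\]
For independent sampling with propensities fit on separate data, $K/n$ is their excess log-loss.

Finally, consider i.i.d.\ importance weights $w_k\ge0$ of mean one, as in Monte Carlo or in the evaluation of stochastic policies. Replace each $w_k<1$ by an independent $\text{Ber}(w_k)$ draw. The new weights $w_k'$ arise from our model, with $(p,Y)$ distributed as $(1/w',Y)$ under the measure $w'\,d\P$. So \eqref{eq:main} holds for $\mu=\E[wY]$, with $V\le\E w^2+1/4$.

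\subsection{Dependent designs and distribution functions}

Call a design \emph{sequential} if, for some filtration, $(p_k,Y_k)$ is $\mathcal F_{k-1}$-measurable, $I_k$ is $\mathcal F_k$-measurable, and $\P(I_k=1\mid\mathcal F_{k-1})=p_k$. This covers data from any bandit algorithm with positive assignment probabilities. The estimator needs no change in this setting, and its exponent is the same as in \eqref{eq:main}.

\begin{theorem}\label{thm:dep}
Let $t,v>0$.
\begin{enumerate}[(i)]
\item For every sequential design, $\P(|\mun-\mu_n|\ge t,\ V_n\le v)\le12\exp(-nt^2/2v)$.
\item For a fixed population with independent indicators, the distribution functions $\hat F$ of $\hat G$ and $F_n$ of the population satisfy $\P(\|\hat F-F_n\|_\infty\ge t)\le12\exp(-nt^2/2V_n)$.
\item For a fixed population with negatively associated indicators $I_k\sim\mathrm{Ber}(p_k)$, we have $\P(|\mun-\mu_n|\ge t)\le4\exp(-nt^2/3V_n)$.
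\end{enumerate}
\end{theorem}

Part (ii) is a Dvoretzky--Kiefer--Wolfowitz inequality that does not involve the largest weight.

\subsection{ATE estimation and policy learning}

Consider i.i.d.\ units with potential outcomes $Y_k(0),Y_k(1)\in[0,1]$. Given the covariate and the outcomes, the treatment $A_k$ equals $a\in\{0,1\}$ with known probability $p_a(X_k)>0$. Let $V_a=\E[1/p_a(X)]$. If we normalize each arm and subtract, then by \eqref{eq:main} we estimate the average treatment effect (ATE) to within
\[
\big(\sqrt{V_0}+\sqrt{V_1}\big)\sqrt{2\log(8/\delta)/n}
\]
with probability at least $1-\delta$, for every $\delta$.

A policy $\pi$ has value $W(\pi)=\E Y(\pi(X))$. Let $\hat W(\pi)$ be the default unitwise normalized estimate based on $I_k=\one\{A_k=\pi(X_k)\}$. Let $\hat\pi$ maximize $\hat W$ over a class $\Pi$, which we take to be countable for measurability. Define
\[
B(\lambda)=\sum_{a\in\{0,1\}}\E\min\{1,\lambda/p_a(X)\}.
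\]

\begin{theorem}\label{thm:policy}
There is a universal constant $C$ such that, if $\Pi$ has VC dimension $d\ge1$, then for every $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\sup_{\pi\in\Pi}W(\pi)-W(\hat\pi)\le C\inf_{0<\lambda\le1}\Big\{B(\lambda)+\frac{d+\log(1/\delta)}{n\lambda}\Big\}.
\]
\end{theorem}

Since $B(\lambda)\le\lambda(V_0+V_1)$, the regret is $O(\sqrt{(V_0+V_1)(d+\log(1/\delta))/n})$. The bounds in \cite{kt,ku} require $p_a\ge\eta$ and are of order $\eta^{-1}\sqrt{d/n}$. In that case ours is of order $\eta^{-1/2}\sqrt{d/n}$. If only $\E p_a^{-\gamma}<\infty$ for some $\gamma<1$, the same rule has regret $O((d/n)^{\gamma/(1+\gamma)})$.

\section{Discussion}

For bounded responses, the heavy tails of IPW come from the way the weights are normalized. Shrinking each weight until the total is $n$ removes them without a tuning parameter and keeps the variance of adaptive normalization. Under weak overlap it also gives the best possible error exponent.

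The upper bounds remain valid when the probabilities of all units are known, as in an experiment with a known propensity function. The optimality theorems do not cover estimators that exploit this extra information, and we have not proved matching lower bounds for treatment effects or policy regret. It would be useful to describe the attainable exponents in that setting. It would also be useful to know whether Theorem~\ref{thm:laplace} extends to weights calibrated on several covariates, and whether its constant $2$ can be lowered.

\appendix

\section{Technical proofs}\label{app:proofs}

\subsection{Tools for the lower bounds}\label{app:tools}

Let $P$ be the law of the data observed on one unit under $\D$. For a probability density $q$ with respect to $P$, define
\[
K(q)=\E[q\log q],\qquad q_X=\E[q\mid X],\qquad \Delta_q=q_X-\E[qw\mid X],
\]
and let $\nu_q$ be the measure on $\Y$ with $\int f\,d\nu_q=\E[qwf(Y)]$. We call $\Delta_q$ the \emph{deficit}. Let $\Q$ be the convex set of densities with $\Delta_q\ge0$ almost surely. For $q\in\Q$ we have $\E\Delta_q=1-\nu_q(\Y)$.

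For $f\in C_+$, the tilted density $q_f=e^{-wf(Y)-\Lambda(f)}$ lies in $\Q$. Indeed, with $z=e^{-f(Y)/p}\le1$,
\[
\E[we^{-wf(Y)}\mid X,p,Y]=z\le1-p+pz=\E[e^{-wf(Y)}\mid X,p,Y].
\]

\begin{lemma}\label{lem:dual}
$R(H)=\inf\{K(q):q\in\Q,\ \nu_q\le H\}$.
\end{lemma}

\begin{proof}
Let $\tilde R(H)$ be the right side, defined for all finite signed measures $H$, with the weak-$*$ topology. It is convex, nonnegative and zero at $G$.

We check lower semicontinuity. Let $H_\alpha\to H$ be a net with $\tilde R(H_\alpha)<c$, and choose feasible $q_\alpha$ with $K(q_\alpha)<c$. These densities are uniformly integrable, so a subnet converges weakly in $L^1(P)$ to a density $q$. The functionals $K(q)$, $\E[qwf(Y)]$ for $f\in C_+$, and $\E[qw\one_A(X)]$ for measurable $A$ are convex on the set of densities. By Fatou's lemma they are lower semicontinuous in norm, and hence weakly. It follows that $K(q)\le c$, $\nu_q\le H$ and $q\in\Q$. Thus $\tilde R(H)\le c$.

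Now consider the conjugate $\sup_H\{\int g\,dH-\tilde R(H)\}$ at a continuous $g$. It is infinite if $g$ is positive somewhere, since mass can be added to $H$ at no cost. For $g=-f$ with $f\in C_+$, it equals
\[
\sup_{q\in\Q}\{-\E[qwf(Y)]-K(q)\}=\Lambda(f).
\]
This is the Gibbs variational principle, whose maximizer $q_f$ lies in $\Q$. The Fenchel--Moreau theorem gives $\tilde R=R$.
\end{proof}

\paragraph{Filling the deficit.}
Let $q\in\Q$, and let $h(X,p,Y)\ge0$ satisfy $\E[h\mid X]=1$. Write $q_1(X,p,Y)$ for the value of $q$ on a sampled unit, so that $\E[q_1\mid X]=\E[qw\mid X]$. Define a population law $\D'$ by
\begin{equation}\label{eq:Dprime}
\frac{d\D'}{d\D}=q_1+\Delta_q\,h .
\end{equation}
The right side has conditional mean $q_X$, so $\D'$ is a probability law. Its response distribution $G'$ satisfies
\[
\int f\,dG'=\int f\,d\nu_q+\E[\Delta_qhf(Y)].
\]

Let $P'$ be the observed law under $\D'$, and let $q'=dP'/dP$. On $\{I=1\}$ we have $q'=q+u$, where $u=I\Delta_qh$. On $\{I=0\}$ both $q$ and $q'$ are functions of $X$. Since $\E[q'\mid X]=q_X$, we must have $q'\le q$ there. Thus $q'=\tilde q+u$, where $0\le\tilde q\le q$, $\tilde q=q$ on $\{I=1\}$, and $\E[q-\tilde q]=\E u$. For any $\eta\in(0,1)$, the log-sum inequality gives
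\begin{equation}\label{eq:logsum}
K(q')\le\E[\tilde q\log\tilde q]-\log(1-\eta)+\E[u\log(u/\eta)].
\end{equation}

\paragraph{Change of measure.}
For an event $E$ determined by $n$ observations, the data processing inequality gives $nK(q')\ge P'^n(E)\log(1/P^n(E))-\log2$. Equivalently,
\begin{equation}\label{eq:com}
\log P^n(E)\ge-\frac{nK(q')+\log2}{P'^n(E)} .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ld}}

\emph{(i)} The set $\psi^{-1}(C)$ is compact. If $c$ is less than the infimum of $R$ over this set, then finitely many of the open sets $\{H:-\int f\,dH-\Lambda(f)>c\}$, $f\in C_+$, cover it. By \eqref{eq:functional}, $\hat G$ lies in each of them with probability at most $2e^{-nc}$. This proves the bound.

If $R(H)=0$, replacing $f$ by $\theta f$ and letting $\theta\downarrow0$ gives $\int f\,dH\ge\int f\,dG$ for all $f\in C_+$, so $H=G$. Being lower semicontinuous, $R$ has a positive infimum on every closed set not containing $G$. Consistency follows.

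\emph{(ii)} Fix $H$ with $\psi(H)\in O$ and $R(H)<\infty$, and fix $\eta\in(0,1)$. By Lemma~\ref{lem:dual}, there is a $q\in\Q$ with $\nu_q\le H$ and $K(q)\le R(H)+\eta$. Write $H=\nu_q+(\E\Delta_q)H_0$ with $H_0\in\mathcal P(\Y)$.

Given $\epsilon>0$, choose a finitely supported measure $\sum_i\alpha_i\delta_{y_i}$ within Wasserstein-1 distance $\epsilon$ of $H_0$. Let $U_i$ be the open ball of radius $\epsilon$ about $y_i$. By Assumption~\ref{ass:weak}, there is almost surely a least integer $j_i=j_i(X)\ge1/\epsilon$ such that the event $E_i=\{p\le1/j_i,\ Y\in U_i\}$ has $\P(E_i\mid X)\ge e^{-\epsilon j_i}$. Use \eqref{eq:Dprime} with
\[
h=\sum_i\alpha_ih_i,\qquad h_i=\one_{E_i}/\P(E_i\mid X).
\]
Then $G'$ is within Wasserstein distance $2\epsilon$ of $H$, so $\psi(G')\in O$ for small $\epsilon$.

We now bound $K(q')$. The function $u_i=I\Delta_qh_i$ satisfies $\E[u_i\mid X]\le q_X/j_i$ and $\log u_i\le\log_+q_X+\epsilon j_i$. Hence $\E u\le\epsilon$ and, by convexity of $x\log x$,
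\[
\E[u\log u]\le\sum_i\alpha_i\E[u_i\log u_i]\le\epsilon\big(1+\E[q_X\log_+q_X]\big).
\]
The last expectation is finite by Jensen's inequality, since $K(q)<\infty$. As $\epsilon\to0$ we have $\tilde q\to q$ in $L^1$, with $-1/e\le\tilde q\log\tilde q\le q\log_+q$. So $\E[\tilde q\log\tilde q]\to K(q)$, and \eqref{eq:logsum} gives
\[
\limsup_{\epsilon\to0}K(q')\le R(H)+\eta-\log(1-\eta).
\]

For each small $\epsilon$, consistency under $\D'$ gives $P'^n(T_n\in O)\to1$. By \eqref{eq:com}, $\liminf_nn^{-1}\log\P(T_n\in O)\ge-K(q')$. Let $\epsilon\to0$, then $\eta\to0$, and optimize over $H$.

\emph{(iii)} Let $q_\theta$ be the tilted density for $f(y)=\theta y$. The map $\theta\mapsto\E[q_\theta wY]$ is continuous and equals $\mu$ at $0$. It tends to $0$ as $\theta\to\infty$, because $\P(w=0)>0$. So for $0<s'<s$, some $\theta$ has $\E[q_\theta wY]=s'$. This $\theta$ attains the supremum defining $J(s')$, and $K(q_\theta)=J(s')$. The measure $H=\nu_{q_\theta}+(\E\Delta_{q_\theta})\delta_0$ has mean $s'$, and $R(H)\le J(s')$ by Lemma~\ref{lem:dual}.

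Apply (ii) and let $s'\uparrow s$. Since $J$ is finite and convex on $(0,\mu)$, it is continuous there, and the lower bound follows. It applies to $\mun$ by (i), and \eqref{eq:chernoff} is the matching upper bound. \qed

\subsection{Proof of Theorem~\ref{thm:md}}

Write $t=t_n$. Since $\E(wY)^2\le V<\infty$, the function $\ell(\theta)=\log\E e^{-\theta wY}$ is twice continuously differentiable on $[0,\infty)$, with $\ell'(0)=-\mu$ and $\ell''(0)=\sigma^2$. Taking $\theta=t/\sigma^2$ in \eqref{eq:J} gives $J(\mu-t)\ge(1+o(1))t^2/2\sigma^2$. With \eqref{eq:chernoff}, this is the upper bound for $\mun$. Integrating \eqref{eq:main} gives $\E(\mun-\mu)^2\le8V/n$, so the lower bound below also applies to $\mun$.

Fix $\rho>0$, and set
\[
\theta=\frac{(1+\rho)t}{\sigma^2},\qquad
\epsilon=\frac{\rho\sigma^2}{4(1+\rho)V},\qquad
m=\sqrt{\frac{nt^2}{\log n}},\qquad
s=\frac m{nt}.
\]
Then $m\to\infty$, $m\log n=o(nt^2)$, $s\to0$, and eventually $s\ge1/n$. For $q=q_\theta$,
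\[
\E[qwY]=-\ell'(\theta)=\mu-(1+\rho+o(1))t,\qquad
K(q)=\theta\ell'(\theta)-\ell(\theta)=\frac{(1+\rho+o(1))^2t^2}{2\sigma^2}.
\]
Also $q\le e^{-\ell(\theta)}=1+o(1)$, and $\E\Delta_q\le\E[w(1-e^{-\theta wY})]\le\theta V$.

Use \eqref{eq:Dprime} with $h=\one_E/\P(E\mid X)$, where $E=\{s<p\le2s,\ Y<\epsilon\}$. For large $n$, the mean response and the mean inverse probability under $\D'$ satisfy
\[
\mu'\le\E[qwY]+\epsilon\theta V\le\mu-(1+\rho/2)t,\qquad
V'\le e^{-\ell(\theta)}V+\theta V/s=o(nt^2).
\]
By Chebyshev's inequality and the hypothesis on $T_n$, we get $P'^n(T_n\le\mu-t)\to1$.

On $\{I=0\}$ we have $q=e^{-\ell(\theta)}\ge1$, so $\tilde q\log\tilde q\le q\log q$ everywhere. Take $\eta=2s\theta V$ in \eqref{eq:logsum}. This is a constant multiple of $m/n$, it tends to zero, and $\E u\le\eta$. Since $u\le e^{-\ell(\theta)}s^{-\kappa}$, we have $\log(u/\eta)\le C\log n$. Hence
\[
K(q')\le K(q)+O\Big(\frac{m\log n}n\Big)=K(q)+o(t^2).
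\]
Now \eqref{eq:com} gives the lower bound $-(1+\rho)^2/2\sigma^2$, and we let $\rho\to0$.

For the last claim, the assumed tail bound with $c>0$ implies $\E(T_n-\mu)^2\le(C/c)V/n$. Take no covariates, let $p$ have density $2p/r^2$ on $(0,r)$, and let $Y\sim\text{Ber}(\mu)$ be independent of $p$, with $0<\mu<1$. The hypotheses hold with $V=2/r$ and $\sigma^2=\mu V-\mu^2$. Thus $c\le V/2\sigma^2$, which tends to $1/2$ as $\mu\to1$ and $r\to0$. \qed

\subsection{Proofs of Proposition~\ref{prop:n} and Theorem~\ref{thm:clt}}

\begin{proof}[Proof of Proposition~\ref{prop:n}]
Let $\epsilon<s/2$. Choose $j\ge1/\epsilon$ such that $E=\{p\le1/j,\ Y<\epsilon\}$ has probability at least $e^{-\epsilon j}$. The law $\D'=\frac s2\D+(1-\frac s2)\D(\cdot\mid E)$ has mean response below $s$. Let $\bar p\in(0,1)$ and $\bar p'\ge s\bar p/2$ be the means of $p$ under $\D$ and $\D'$.

Given their number, the sampled pairs are i.i.d.\ from $P_1=p\D/\bar p$ or from $P_1'=p\D'/\bar p'$. The ratio $dP_1'/dP_1$ is at most $1$ off $E$ and at most $2e^{\epsilon j}/s$ on $E$, while $P_1'(E)\le1/(j\bar p')$. So the relative entropy of $P_1'$ from $P_1$ is at most $C\epsilon$, where $C$ depends only on $s$ and $\bar p$.

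Apply consistency under $\D'$ with population size $\lfloor n\bar p/\bar p'\rfloor$. For large $n$, this yields a sample size $m_n$ with $|m_n-n\bar p|\le n^{2/3}$ and $P_1'^{\,m_n}(T<s)\ge1/2$. Under $\D$ with population size $n$, the sample has size $m_n$ with probability $e^{-o(n)}$. By \eqref{eq:com} applied to $P_1$ and $P_1'$, we get $\P(T<s)\ge\exp(-2C\epsilon n-o(n))$. Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Since $\P(p<1)>0$, we have $\E a_k(\lambda)<1$ for each $\lambda>0$, so $\hat\lambda\to0$ almost surely. For any fixed $\lambda>0$, the numerator and denominator of $\hat\beta(\hat\lambda)$ eventually lie between their values at $\lambda$ and at $0$. The law of large numbers and monotone convergence give $\hat\beta(\hat\lambda)\to\beta=\E[oY]/\E[o]$.

Also $1-\hat n/n=O_P(n^{-1/2})$. So \eqref{eq:cv} gives $\mun=\beta+n^{-1}\sum_kw_k(Y_k-\beta)+o_P(n^{-1/2})$. The result follows from the central limit theorem, because $\var(w(Y-c))=\var(Y)+\E[o(Y-c)^2]$ is minimized at $c=\beta$.
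\end{proof}

\subsection{Proofs of Theorems~\ref{thm:dep} and~\ref{thm:policy}}

We use the elementary bounds
\begin{equation}\label{eq:elem}
\lambda a_k(\lambda)\le1,\qquad 1-\E a_k(\lambda)\le\min\{1,\lambda/p_k\},\qquad \E[a_k(\lambda)a_k(\lambda')]\le1/p_k,
\end{equation}
where the expectations are over $I_k$ only. We also use the following deterministic fact.

\begin{lemma}\label{lem:sandwich}
For every $\lambda\in[0,1]$, the estimate $\mun$ lies between
\[
L(\lambda)=\frac1n\sum_ka_k(\lambda)Y_k\quad\text{and}\quad U(\lambda)=1-\frac1n\sum_ka_k(\lambda)(1-Y_k).
\]
\end{lemma}

\begin{proof}
$L$ is nonincreasing, $U$ is nondecreasing, and $L(\hat\lambda)\le\mun\le U(\hat\lambda)$ by \eqref{eq:Ghat}. This settles the case $\lambda\ge\hat\lambda$. If $\lambda<\hat\lambda$, then $\sum_ka_k(\hat\lambda)=n$, so $U(\lambda)\le U(\hat\lambda)=\mun=L(\hat\lambda)\le L(\lambda)$.
\end{proof}

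\begin{proof}[Proof of Theorem~\ref{thm:dep}]
Put $x=nt^2/2v$. We show that every sequential design satisfies
\begin{equation}\label{eq:max}
\P\Big(\max_{m\le n}\sum_{k\le m}Y_k\big(1-a_k(\hat\lambda)\big)\ge nt,\ V_n\le v\Big)\le6e^{-x}.
\end{equation}
By \eqref{eq:Ghat}, applying this to $Y$ and $1-Y$ gives (i). For (ii), note that
\[
n(F_n-\hat F)(y)\le\sum_{k:Y_k\le y}(1-a_k(\hat\lambda)),\qquad n(\hat F-F_n)(y)\le\sum_{k:Y_k>y}(1-a_k(\hat\lambda)).
\]
So it suffices to sort the units by increasing and then by decreasing response, and to apply \eqref{eq:max} with every $Y_k$ replaced by $1$.

To prove \eqref{eq:max}, we may assume $x\ge\log6$. Set $\theta=t/v$ and $\delta=(\log2)/(nt)$, so that $\theta\ge2\delta$. For an integer $j\ge0$ with $j\delta<1$, put $\lambda=j\delta$ and $\lambda'=\min\{1,\lambda+\delta\}$. Write $a_k=a_k(\lambda)$ and $\bar a_k=a_k(\lambda')$. Let $E_j$ be the part of the event in \eqref{eq:max} on which $\lambda<\hat\lambda\le\lambda'$, with the case $\hat\lambda=0$ included in $E_0$.

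Let $\tau$ be the first $m$ with $\sum_{k\le m}Y_k(1-\bar a_k)\ge nt$, and $\tau=\infty$ if there is none. Then $y_k=Y_k\one\{k\le\tau\}$ is $\mathcal F_{k-1}$-measurable. Define
\[
\xi_k(y)=(\theta+2\lambda)\,y\,(1-\bar a_k)+2\lambda(a_k-1).
\]
On $E_j$ we have $\tau\le n$, since $\bar a_k\le a_k(\hat\lambda)$. We also have $\lambda\sum_k(a_k-1)\ge0$ there. Hence $\sum_k\xi_k(y_k)\ge(\theta+2\lambda)nt$ on $E_j$.

Now condition on $\mathcal F_{k-1}$. Lemma~\ref{lem:unit} gives $\E e^{\xi_k(0)}\le1$. Next, $\xi_k(1)=\theta-\zeta$, where $\zeta=\theta\bar a_k-2\lambda(a_k-\bar a_k)$. Since $0\le a_k-\bar a_k\le\delta a_k\bar a_k$ and $\theta\ge2\delta$, the bounds \eqref{eq:elem} give
\[
0\le\zeta\le\theta\bar a_k,\qquad \E\zeta\ge\theta-\frac{\theta\lambda'+2\lambda\delta}{p_k},\qquad \E\zeta^2\le\frac{\theta^2}{p_k}.
\]
Using $e^{-\zeta}\le1-\zeta+\zeta^2/2$, we get $\E e^{\xi_k(1)}\le e^{c/p_k}$, where $c=\theta\lambda'+2\lambda\delta+\theta^2/2$. By convexity in $y$, the same bound holds for $\xi_k(y_k)$.

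Thus $\exp\sum_k(\xi_k(y_k)-c/p_k)$ has mean at most one, and Markov's inequality gives
\[
\P(E_j)\le\exp\{-(\theta+2\lambda)nt+nvc\}\le\exp\Big\{-x+(1-j)\log2+\frac{j\log^22}x\Big\}\le2^{1-3j/5}e^{-x}.
\]
The last step uses $\log2/\log6<2/5$. Since $\sum_{j\ge0}2^{1-3j/5}<6$, this proves \eqref{eq:max}.

For (iii), we may assume $t\le1$. Take $\lambda=t/6V_n$. By Lemma~\ref{lem:sandwich}, the event $\mun\le\mu_n-t$ implies
\[
\sum_kY_k(1-a_k(\lambda))\ge nt\qquad\text{or}\qquad\sum_k(1-Y_k)(a_k(\lambda)-1)\ge nt .
\]
Under negative association, if nonnegative functions $g_k$ are all increasing or all decreasing, then $\E\prod_kg_k(I_k)\le\prod_k\E g_k(I_k)$ \cite{jp}. So Chernoff's method applies to each sum.

By \eqref{eq:elem}, $\log\E e^{\theta Y_k(1-a_k(\lambda))}\le(\theta\lambda+\theta^2/2)/p_k$ for $\theta\ge0$. The first event therefore has probability at most $\exp(-25nt^2/72V_n)$. By Lemma~\ref{lem:unit} and Jensen's inequality, $\E e^{2\lambda(1-Y_k)(a_k(\lambda)-1)}\le1$. The second event therefore has probability at most $e^{-2\lambda nt}$. Both bounds are at most $\exp(-nt^2/3V_n)$, and the other tail is symmetric.
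\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:policy}]
We use a standard bound. Let $0\le g\le M$, let $\mathcal C$ be a countable class of sets of VC dimension $d$, and let $Z$ be the supremum over $S\in\mathcal C$ of the absolute difference between the empirical and true means of $g\one_S$. Then $\E Z\le C\sqrt{d\,\E g^2/n}$ \cite[Theorems 2.6.4 and 2.14.1]{vw}. With Bousquet's inequality \cite{bousquet}, this gives, with probability at least $1-\delta/2$,
\[
Z\le C\big(\sqrt{D\,\E g^2/n}+MD/n\big),\qquad D=d+\log(2/\delta).
\]

Fix a deterministic $\lambda\in(0,1]$, and let $q_a=p_a+\lambda(1-p_a)\ge\max\{p_a,\lambda\}$. For a policy $\pi$, the statistic $L(\lambda)$ is the empirical mean of $g\one\{A=\pi(X)\}$, where $g=Y(A)/q_A(X)$. The sets $\{A=\pi(X)\}$ have VC dimension $d$. We have $g\le1/\lambda$ and $\E g^2\le\sum_a\E[1/q_a]\le B(\lambda)/\lambda$. By \eqref{eq:elem}, the bias of $L(\lambda)$ for $W(\pi)$ is at most $B(\lambda)$.

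The same statements hold for $U(\lambda)$, with $1-Y(A)$ in place of $Y(A)$. By Lemma~\ref{lem:sandwich}, with probability at least $1-\delta$,
\[
\sup_{\pi\in\Pi}|\hat W(\pi)-W(\pi)|\le B(\lambda)+C\sqrt{\frac{B(\lambda)D}{n\lambda}}+\frac{CD}{n\lambda}\le C'\Big(B(\lambda)+\frac D{n\lambda}\Big).
\]
The regret is at most twice the left side. The rule $\hat\pi$ does not depend on $\lambda$, so we may take $\lambda$ to minimize the right side.
\end{proof}

\subsection{The example in the introduction}\label{app:example}

Fix a large constant $A$, and consider the following event. One unit has $Y=1$ and $w/n\in[A,A+1]$, another has $Y=0$ and $w/n\in[2A,2A+1]$, and the remaining weights sum to at most $2n$. Here $\P(w>x)=1/(2x^2)$ for $x\ge1$, and the last condition has probability at least $1/2$ by Markov's inequality. Summing over the $n(n-1)$ disjoint choices of the two units, the event has probability at least $c_A/n^2$ for $n\ge2$.

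On this event, $\hat S/n=A+O(1)$, $\hat n/n=3A+O(1)$ and $\hat\beta(0)=1/5+O(1/A)$. The three estimates are therefore $A+O(1)$, $1/3+O(1/A)$ and $2A/5+O(1)$.

For $\mun$, the bound $1-e^{-x}\ge x/(1+x)$ gives
\[
\E e^{-\theta wY}=1-\frac12\int_0^1p\,(1-e^{-\theta/p})\,dp\le1-\frac\theta2\big(1-\theta\log(1+1/\theta)\big).
\]
Taking $\theta=0.03$ gives $J(0.4)>1/800$. By symmetry and \eqref{eq:chernoff}, $\P(|\mun-1/2|\ge0.1)\le4e^{-n/800}$.

\end{document}
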